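\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\vspace{1mm}\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Uf}{U^{\circ}}
\newcommand{\one}{\mathbf{1}}

\title{The Limits of Consumer Search in Agentic Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by AI agents that search on behalf of consumers, we ask how much surplus \emph{any} search technology can deliver once firms adjust their prices. We solve this problem exactly for any number $n$ of symmetric firms with log-concave values and full market coverage. The maximum is taken over all adaptive and costly ways of acquiring information, and over all price equilibria, including mixed and asymmetric ones. An agent that inspects all firms but one is optimal up to an error exponentially small in $n$. For two firms, our bound shows that the signal of Armstrong and Zhou (2022) is optimal without their restriction to pure strategies. For heterogeneous firms, we show that the best technology costs consumers between a quarter and all of the \emph{largest} marginal contribution of a firm. Adjusting the cost or informativeness of firm-by-firm inspection always costs them more than a sixth of the \emph{sum} of these contributions. Finally, in a model of search with social learning, we show that cheaper search can destroy almost all consumer surplus when firms differ, and that a redesigned agent makes cheaper search beneficial again.
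\end{abstract}

\section{Introduction}
\label{sec:intro}

When a consumer hands her shopping to an AI agent, the technology of search becomes a design choice. Someone decides which questions the agent can ask, how precise the answers are, and what each query costs. At fixed prices the best choice for her is clear: reveal everything and charge nothing.

Prices, however, respond to the design. A consumer who can identify her favorite product will pay a premium for it, and firms know this. \citet{lucier2026} study this response in a market where each product either meets a consumer's need or does not. They find that cheaper search helps consumers when the active firms are identical, while more informative search can hurt them. These results compare particular technologies. They leave a broader question: \emph{what is the most that search can do for consumers, and which technology achieves it?}

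As an example, suppose a parent must hire one of ten tutors. Her values for them are independent exponential variables with mean one. We measure her \emph{loss} against the ideal of getting the best tutor at cost. If her agent evaluates all ten perfectly and for free, the equilibrium markup is $1$, and so is her loss. If the agent's report is blurred in the best possible way and the tutors charge a common price, the loss is about $0.396$. Now suppose that the agent evaluates perfectly, but has room for only nine tutors, whom she picks after seeing prices. Nobody wants to be the most expensive, markups vanish, and the loss is $0.1$. Our main theorem says that the lowest loss under any technology, in any equilibrium, is about $0.09998$.

\xhdr{Our contributions} are an exact solution of this design problem for symmetric firms, a solution up to a constant factor for heterogeneous firms, and an application to social learning with strategic prices.

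\xhdr{Model.}
A search technology is an arbitrary set of plans for learning about products and then buying one. Each plan has a cost. Firms know the technology and post prices, and the consumer then follows whichever plan is best for her. This covers free signals, sequential search, multi-stage screening and rational inattention. The consumer cannot commit to punishing high prices.

\xhdr{Optimal search technology.}
Let $\Delta$ be the gap between the consumer's two highest values. With $n$ symmetric firms, log-concave values and full coverage, the smallest achievable loss is
\[
\tfrac1n\,\E[\Delta;\ \Delta\le t_n],
\qquad\text{where }\Pr[\Delta>t_n]=\gamma_n\ \text{ and }\ \ln(1/\gamma_n)+\gamma_n=n+1
\]
(Theorem~\ref{thm:main}). The main difficulty is that mixed price equilibria are rarely tractable in search models. We bound all of them at once, without computing any, through an inequality involving a harmonic mean.

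\xhdr{Information design.}
We also find the best free signal for every $n$ when firms charge a common price (Theorem~\ref{thm:signal}). With two firms it is optimal among all technologies and all equilibria. With three or more it is not, and its loss exceeds the optimum by a factor of order $n$.

\xhdr{Heterogeneous firms.}
A firm's \emph{marginal contribution} is the fall in first-best surplus when the firm is removed. For any log-concave values and any outside option, the optimal loss is within a factor $4$ of the largest marginal contribution. Under any free signal, and under Pandora's box search with any costs and any informativeness, the loss exceeds a sixth of the sum of the contributions (Theorem~\ref{thm:hetero}).

\xhdr{Social learning.}
\citet{lucier2026} ask whether cheaper search still benefits consumers when firms that set prices have different types. The answer is no: it can reduce surplus by an arbitrarily large factor (Proposition~\ref{prop:bad}). If the agent offers a suitable discount for skipping a firm, their fixed-price comparative statics hold with heterogeneous, forward-looking firms (Proposition~\ref{prop:learning}).

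\xhdr{Implications and roadmap.}
Cost and informativeness are the usual measures of progress in search. Our results show that tuning them can leave consumers with a loss many times larger than necessary. What they lack is a cheap way to do without any one firm. Section~\ref{sec:model} sets up the model and Section~\ref{sec:optimal} gives the main theorem. Section~\ref{sec:signals} compares the optimum with information design. Section~\ref{sec:ext} treats heterogeneous firms and social learning, and Section~\ref{sec:discussion} lists open questions. All proofs are in the appendices.

\xhdr{Related Work.}
The closest work is by \citet{armstrong2022}. They find the consumer-optimal free signal in a symmetric duopoly, among signals that induce pure-strategy equilibria. The constant $\gamma_2$ and the value of our formula at $n=2$ are theirs. For mixed equilibria they obtain an upper bound that does not match. For more firms they study particular signals, including one that names the two best products, on which we build in Section~\ref{sec:signals}. Their work follows \citet{roesler2017}, who solve the monopoly case; see also \citet{condorelli2020}. From these papers we take the observation that equilibrium demand lies below a unit-elastic curve. \citet{dogan2022} study consumer-optimal information under random search, and \citet{sato2026} characterize the behavior that information can induce in ordered search.

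Search with posted prices is usually modeled as the Pandora's box problem of \citet{weitzman1979}. It reduces to a discrete choice among ``effective values'' \citep{kleinberg2016,armstrong2017,choi2018}. Specific frictions are known to lower prices, and sometimes to help consumers \citep{choi2018,ding2018,haan2018}. We optimize over all frictions.

The idea of forcing competition by displaying only the cheapest firms appears in \citet{johnson2023}. What we add is that a shortlist of $n-1$ firms is almost unbeatable. \citet{friedler2025} and \citet{zhang2026} study platforms that commit to prominence or recommendations as a function of prices. In our model prices affect search only through the consumer's own optimization.

\section{Model and Preliminaries}
\label{sec:model}

\xhdr{Consumers and firms.}
There are $n\ge2$ firms with zero production cost, and one consumer with unit demand. Her values $v=(v_1,\dots,v_n)$ have a log-concave density on $\R^n$, a standard assumption in oligopoly theory \citep{perloff1985,caplin1991}. Values may be correlated, and nobody observes them initially. She has an outside option, indexed by $0$, with known value $v_0\in[-\infty,\infty)$ and price $p_0=0$.

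\begin{definition}
A \emph{plan} consists of an expected cost $c\ge0$ and a measurable map $x$ from value vectors to probability distributions on $\{0,\dots,n\}$. Its utility at prices $p$ is $\E[\sum_jx_j(v)(v_j-p_j)]-c$. If $v_0=-\infty$, we require $x_0=0$. A \emph{search technology} is a set of plans that contains a utility-maximizing plan for every $p\in\R^n_+$.
\end{definition}

\xhdr{Market Timing.}
The technology is commonly known, and play proceeds as follows.
\begin{itemize}
\item[(P1)] Firms simultaneously draw prices $P_i\ge0$, independently of each other and of $v$.
\item[(P2)] The consumer sees the price vector $p$ and follows an optimal plan, breaking ties by any measurable, possibly random, rule. We write $U(p)$ for her utility and $q_i(p)$ for the probability that she buys from firm $i$.
\end{itemize}
Firm $i$'s demand at price $x$ is $D_i(x)=\E[q_i(x,P_{-i})]$. An \emph{equilibrium} is a tie-breaking rule and a profile of price distributions such that each $P_i$ almost surely maximizes $xD_i(x)$. Let $\Pi_i$ be this maximum, and let $s_i=\E[D_i(P_i)]$ be the firm's market share. Consumer surplus is $\CS=\E[U(P)]$.

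\xhdr{Model Interpretation.}
A plan summarizes a complete strategy: what to inspect after each observation, when to stop, and what to buy. Private signals and random search costs are covered, because a strategy can condition on them. So is feedback from earlier consumers, provided that firms' prices do not depend on it. A technology may allow or forbid the purchase of an uninspected product. Costs may be effort, computation, or fees paid to the agent's provider, and all of them count against the consumer. The one substantive restriction is that the set of plans does not change with prices.

\xhdr{Preliminaries.}
Frictionless search yields $\Uf(p)=\E[\max_{0\le j\le n}(v_j-p_j)]$. The first-best surplus is $W=\Uf(0)$, and the consumer's \emph{loss} is $L=W-\CS$. Firm $i$'s \emph{advantage} and \emph{marginal contribution} are
\[
w_i=v_i-\max_{j\ne i}v_j,\qquad M_i=\E[w_i^+],
\]
where the maximum includes the outside option. We write $\E[X;A]$ for $\E[X\one_A]$, and $e_i$ for the $i$th unit vector.

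\begin{definition}
A market is \emph{symmetric} if the density of $v$ is invariant under permutations of the firms and the market is covered, meaning $v_0=-\infty$.
\end{definition}

In a symmetric market, let $\Delta$ be the highest value minus the second highest, and let $S(x)=\Pr[\Delta>x]$. Then $M_i=\E[\Delta]/n$. For an integer $k\ge2$, define $\gamma_k\in(0,1)$ and $t_k>0$ by
\[
\ln(1/\gamma_k)+\gamma_k=k+1,\qquad S(t_k)=\gamma_k .
\]
Both are unique (see Lemma~\ref{lem:gap} for $t_k$). We have $\gamma_2\approx0.0525$, $\gamma_3\approx0.0187$, and $\gamma_k<e^{-k}$.

\section{Optimal Search Technology}
\label{sec:optimal}

This section determines the highest consumer surplus attainable in a symmetric market.

\begin{theorem}\label{thm:main}
Fix a symmetric market with $n\ge2$ firms. Every equilibrium of every search technology satisfies
\[
\CS\ \le\ C^*:=W-\tfrac1n\,\E[\Delta;\ \Delta\le t_n].
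\]
The technology of Definition~\ref{def:tech} has a pure equilibrium with $\CS=C^*$.
\end{theorem}

Throughout the section we abbreviate
\begin{equation}\label{eq:params}
\gamma=\gamma_n,\qquad t=t_n,\qquad T=\frac{t}{1-\gamma},\qquad r=\gamma T,\qquad R(u)=r\Big(\frac1u-1\Big).
\end{equation}

\begin{definition}\label{def:tech}
In the \emph{handicap technology}, the consumer may submit one query $(i,\alpha)$, where $i$ is a firm and $\alpha\in(0,1]$. The agent subtracts $S^{-1}(\alpha)$ from $v_i$ and names the product whose value is then highest. The query costs
\[
c(\alpha)=\frac1n\int_\gamma^\alpha\big(S^{-1}(u)-R(u)\big)\,du\ \ge\ 0 .
\]
The consumer may buy any product, with or without a query.
\end{definition}

In equilibrium every firm charges $r$. The consumer chooses $\alpha=1$, so she buys her best product. If a firm raised its price to $x$, she would handicap it with $\alpha=r/x$, which cancels the firm's gain.

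For the upper bound, we compare an equilibrium with the outcome in which firm $i$ charges $T$. Since $D_i(x)\le\Pi_i/x$, this price change costs the consumer at most $\Pi_i\,\E[\ln^+(T/P_i)]$. After the change, she can do no better than under frictionless search. This gives one bound on $\CS$ for each firm. No single bound suffices, because a firm may have a high price and a large share while its rivals are cheap. The next lemma lets us combine them. Define
\[
y(x)=\frac xn\ln\frac Tx\quad(0\le x\le T/e),\qquad y(x)=\frac{T}{en}\quad(x>T/e).
\]

\begin{lemma}\label{lem:key}
In a symmetric market, for all $p_2,\dots,p_n\ge0$,
\[
C^*-\Uf(T,p_2,\dots,p_n)\ \ge\ \frac{n-1}{\sum_{j=2}^n1/y(p_j)},
\]
where the right side is zero if some $p_j=0$.
\end{lemma}

We weight firm $i$'s bound by $\E[1/y(P_i)]$. Market shares then enter only through their sum, and Lemma~\ref{lem:key} disposes of the price distributions. Appendix~\ref{app:main} gives the details.

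\begin{remark}
A finite outside option changes nothing if $v_j\ge v_0+T/e$ almost surely for all $j$. Both halves of the proof use only price vectors at which some firm charges at most $T/e$.
\end{remark}

The handicap technology depends on the distribution of values. A much simpler one does not. In the \emph{shortlist technology}, the consumer chooses $n-1$ firms, learns their values for free, and buys from one of them.

\begin{corollary}\label{cor:short}
In a symmetric market, zero prices form an equilibrium of the shortlist technology, and there are no other equilibrium price distributions with bounded support. The resulting loss is $\E[\Delta]/n$. Every equilibrium of every technology has loss at least $\big(1-(n+2)\gamma_n\big)\E[\Delta]/n$.
\end{corollary}

\section{The Limits of Cheaper and More Informative Search}
\label{sec:signals}

We next restrict attention to the technologies that are usually studied.

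\begin{definition}\label{def:ev}
A technology has \emph{effective values} if there are integrable random variables $\hat v_j$ and a $\sigma$-field $\mathcal I$ such that $\hat v_j\le\E[v_j\mid\mathcal I]$ for each firm $j$, and
\[
U(p)=\E\big[\max\{v_0,\hat v_1-p_1,\dots,\hat v_n-p_n\}\big]\quad\text{for all }p.
\]
\end{definition}

Any free signal has effective values, namely the posterior means. So does Pandora's box search with independent firms and obligatory inspection, whatever the cost and informativeness of each inspection. There $\hat v_j$ is the smaller of the posterior mean and the reservation value \citep{kleinberg2016,choi2018}.

\begin{theorem}\label{thm:signal}
Fix a symmetric market with $n\ge2$ firms. Among technologies with effective values, and pure equilibria in which all firms charge the same price, the smallest loss is
\[
\tfrac12\,\E[\Delta;\ \Delta\le t_2].
\]
It is attained by a free signal.
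\end{theorem}

This loss is at least $0.39\,\E[\Delta]$, by inequality~\eqref{eq:tail} below. The optimum of Theorem~\ref{thm:main} is at most $\E[\Delta]/n$. Intuitively, a signal is fixed before prices are seen, so it must restrain every firm at once. A plan is chosen afterwards, so it can be aimed at whichever firm deviates.

For $n=2$ the two theorems give the same value. This removes the pure-strategy restriction from the consumer-optimality result of \citet{armstrong2022}.

\begin{corollary}
In a symmetric duopoly, a free signal with a pure equilibrium maximizes consumer surplus over all search technologies and all mixed equilibria.
\end{corollary}

For $n=2$ the proofs use only that $v$ is exchangeable and integrable and that $v_1-v_2$ has a log-concave density.

\section{Extensions}
\label{sec:ext}

\subsection{Heterogeneous Firms}

We now drop symmetry and allow any outside option. The separation between the two classes of technologies persists, and it holds across all equilibria.

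\begin{theorem}\label{thm:hetero}
Fix any market in which some $M_i$ is positive.
\begin{itemize}
\item[(a)] Every equilibrium of every technology has $L\ge\frac14\max_iM_i$.
\item[(b)] Some technology has an equilibrium with $L=\max_iM_i$.
\item[(c)] Every equilibrium of every technology with effective values has $L>\frac16\sum_iM_i$.
\end{itemize}
\end{theorem}

The technology in part (b) is a shortlist with fees. The fees make the consumer indifferent, at zero prices, about which firm to skip.

\subsection{Social Learning with Endogenous Prices}

We return to the model of \citet{lucier2026}. Consumers arrive in sequence. Each has a private value $V$ for having her need met, and a firm meets it if it passes a series of binary screens. She can pay to inspect the early screens, and must do so before buying. The pass probabilities are learned from public feedback. In their \emph{fit-quality market}, one inspection of cost $c$ reveals whether firm $j$ fits, which has probability $\pi_j$. A fitting firm meets the need with probability $Q_j$.

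Their Theorem~7.6 shows that cheaper search weakly raises steady-state consumer surplus when all learned firms have one type. They leave the general case open. The conclusion fails there, even when nothing remains to be learned.

\begin{proposition}\label{prop:bad}
For each $\varepsilon\in(0,1/12]$ there is a fit-quality market with two firms of known types and uniformly distributed $V$ such that the following holds. At search cost $\varepsilon(1-\varepsilon)$, every equilibrium has $\CS\ge\varepsilon/100$. At search cost zero, every equilibrium has $\CS\le2\varepsilon^2$. Equilibria exist in both cases.
\end{proposition}

A variant of the technology in Theorem~\ref{thm:hetero}(b) removes this effect. Consider their general multi-screen model with arbitrary firm types. Let $U^A(V,\mathcal H)$ be a consumer's optimal expected utility after history $\mathcal H$, at zero prices, when she searches only the firms in $A$. Write $N$ for the set of all firms. Under the \emph{skip discount}, her agent knows $V$ and lets her choose $A=N$ or $A=N\setminus\{i\}$ for some $i$. She pays
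\[
U^A(V,\mathcal H)-\min_jU^{N\setminus\{j\}}(V,\mathcal H)
\]
and then searches within $A$ as usual. Let $U^A(V)$ be the analogue of $U^A(V,\mathcal H)$ when types are known.

\begin{proposition}\label{prop:learning}
Under the skip discount, and for any discount factors of the firms, it is an equilibrium of the dynamic game for all firms to charge zero after every history and for consumers to choose $A=N$ at zero prices. Expected consumer utility, net of fees and conditional on the history, converges almost surely to
\[
\E_V\big[\min_{i\in N}U^{\Lambda\setminus\{i\}}(V)\big],
\]
where $\Lambda$ is the learned set. Under a coupling of histories, both $\Lambda$ and this limit weakly increase when finite screen costs fall. The same holds when search becomes more informative in a fit-quality market with transcripts.
\end{proposition}

Values in this model are not log-concave. We do not claim that the skip discount is optimal there, or that it always improves on search without fees.

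\section{Discussion}
\label{sec:discussion}

We determined how much consumers can gain from search when prices respond. In a symmetric market, the unavoidable loss is close to the value of one firm, and an agent that skips one firm nearly attains it. Several questions remain.

\xhdr{Exact solutions beyond symmetry.}
Theorem~\ref{thm:hetero} leaves a factor of $4$ for heterogeneous firms or a binding outside option. For free signals and $n\ge3$, we know the exact optimum only under a common price.

\xhdr{Equilibrium selection.}
Our upper bounds on surplus hold in every equilibrium. Except for the shortlist, our constructions exhibit one good equilibrium and do not exclude others. Collusion in repeated play is outside our bounds.

\xhdr{Adoption.}
At given prices, each consumer would prefer a frictionless agent. The gain from a restricted agent comes through prices, so it requires that firms expect consumers to use one. Whether competing providers of agents would supply such a technology is open.

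\appendix

\section{Technical Preliminaries}

We use two classical results. Integrating a log-concave function over some of its variables gives a log-concave function \citep{prekopa1973}. A vector majorized by $z$ is a convex combination of permutations of $z$ \citep{marshall2011}.

\begin{lemma}\label{lem:eq}
Fix a technology and an equilibrium.
\begin{itemize}
\item[(a)] $U\le\Uf$, and $U(p)-U(p+\tau e_i)=\int_0^\tau q_i(p+xe_i)\,dx$ for $\tau\ge0$.
\item[(b)] $D_i(x)\le\Pi_i/x$ for $x>0$. If $\Pi_i>0$, then $P_i\ge\Pi_i$ almost surely and $s_i=\Pi_i\,\E[1/P_i]$.
\item[(c)] Let $\bar x_i(v)$ be the equilibrium probability of buying from $i$ given $v$. Then $L\ge\sum_i\Pi_i+\sum_i\E[\bar x_i(v)\,w_i^-]$, where $w_i^-=\max(-w_i,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) No plan beats choosing the best option at no cost. As a function of $p_i$, $U$ is a maximum of affine functions with slopes in $[-1,0]$. It is therefore convex and Lipschitz, and $-q_i$ is a subgradient. (b) This follows from $xD_i(x)\le\Pi_i=P_iD_i(P_i)$ and $D_i\le1$. (c) The loss is the sum of payments, search costs and forgone value. Buying from $i$ forgoes $\max_jv_j-v_i=w_i^-$.
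\end{proof}

\begin{lemma}\label{lem:lc}
For every $p$ and $i$, the function $x\mapsto\Pr[v_i-p_i-x>\max_{j\ne i}(v_j-p_j)]$ is log-concave on $\R$. If $M_i>0$, put $\lambda_i=\Pr[w_i>0]/M_i$. Then
\[
H_i(x):=\E[(w_i-x)^+]\le M_ie^{-\lambda_ix}\quad\text{for all }x\in\R.
\]
\end{lemma}

\begin{proof}
The event is a convex set of pairs $(v,x)$, so Pr\'ekopa's theorem gives the first claim. It also shows that $H_i(x)=\int_x^\infty\Pr[w_i>z]\,dz$ is log-concave. Since $w_i$ has no atoms, $(\ln H_i)'(0)=-\lambda_i$. Finally, $\ln H_i$ lies below its tangent at zero.
\end{proof}

\begin{lemma}\label{lem:gap}
In a symmetric market, $S$ is continuous, log-concave and convex on $[0,\infty)$, with $S(0)=1$. Hence $S^{-1}$ is well defined on $(0,1]$. For any $\gamma\in(0,1)$, let $t=S^{-1}(\gamma)$, $r=\gamma t/(1-\gamma)$ and $R(u)=r(1/u-1)$. Then $S^{-1}\ge R$ on $[\gamma,1]$ and $S^{-1}\le R$ on $(0,\gamma]$. Moreover,
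\begin{equation}\label{eq:tail}
\E[\Delta;\ \Delta>t]\le\gamma\big(1+\ln(1/\gamma)\big)\,\E[\Delta].
\end{equation}
\end{lemma}

\begin{proof}
We have $S(x)=n\Pr[w_1>x]$, which is continuous and log-concave.

For convexity, let $f$ be the density of $v$ and put $h(z)=\int f(z+a\one)\,da$. The function $h$ is log-concave, symmetric, and unchanged by adding a constant to all coordinates. The density of $\Delta$ at $x$ is
\[
n(n-1)\int_{z\in(-\infty,0]^{n-2}}h(x,0,z)\,dz .
\]
For $0\le x'<x$, the vector $(x',0,z)+\frac{x-x'}n\one$ is majorized by $(x,0,z)$: the sum of its $\ell$ largest entries is smaller by $(x-x')(1-\ell/n)$. So $h(x',0,z)\ge h(x,0,z)$. The density of $\Delta$ is thus nonincreasing, and $S$ is convex. A convex function that decreases to zero is strictly decreasing where it is positive, so $S^{-1}$ exists.

The function $\ln S(x)+\ln(1+x/r)$ is concave and vanishes at $0$ and $t$. So $S(x)\ge r/(r+x)$ on $[0,t]$, and the reverse holds beyond $t$. Inverting gives the comparison with $R$.

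Lastly, $\lambda_1=1/\E[\Delta]$. For $x\ge0$, Lemma~\ref{lem:lc} gives
\[
\E[\Delta;\ \Delta>t]\le\gamma x+nH_1(x)\le\gamma x+\E[\Delta]\,e^{-x/\E[\Delta]}.
\]
Take $x=\E[\Delta]\ln(1/\gamma)$.
\end{proof}

\section{Proofs from Section~\ref{sec:optimal}: Optimal Search Technology}
\label{app:main}

\subsection{Proof of Lemma~\ref{lem:key}}

Rescale values and prices so that $T=1$. Then $r=\gamma<1/e$ and $t=1-\gamma>1/e$. Write $k=n-1$ and $\Gamma=C^*-\Uf(1,p_2,\dots,p_n)$. Lowering a price $p_j>1/e$ to $1/e$ weakly lowers $\Gamma$ and leaves $y(p_j)$ unchanged. So assume that all $p_j\le1/e$.

\xhdr{Step 1: equal prices.}
For $m\in[0,1/e]$, let $g(m)=C^*-\Uf(1,m,\dots,m)$. We have
\[
\Uf(1,m,\dots,m)=W-\tfrac1n\E[\Delta]-m+\tfrac1n\int_{1-m}^\infty S(x)\,dx .
\]
So $g'(m)=1-S(1-m)/n>0$, and $g$ is concave. Also
\[
g(\gamma)=\gamma+\frac{\gamma t}n=\frac{\gamma(n+1-\gamma)}n=y(\gamma).
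\]
The convex function $S$ agrees with the line $1-x$ at $x=0$ and $x=t$. Hence
\begin{equation}\label{eq:chord}
S(1-m)\le m\ \text{ for }m\ge\gamma,\qquad S(1-m)\ge m\ \text{ for }m\le\gamma .
\end{equation}
Now $n(g'-y')(m)=n+1-S(1-m)-\ln(1/m)$. The function $n+1-m-\ln(1/m)$ is increasing on $(0,1)$ and vanishes at $\gamma$. By~\eqref{eq:chord}, $g-y$ is therefore minimized at $\gamma$, so
\begin{equation}\label{eq:diag}
g\ge y\quad\text{on }[0,1/e].
\end{equation}
This proves the lemma for $n=2$. It also covers the case where some $p_j=0$, since $\Gamma\ge g(0)\ge0$. From now on, $n\ge3$ and $m:=\min_jp_j>0$. Put $d_j=p_j-m$.

\xhdr{Step 2: two constants.}
Let $m_0=1/(n(n+1))$ and $\beta=n+3/2$. We claim that
\begin{equation}\label{eq:const}
\gamma\le m_0/4\qquad\text{and}\qquad e^{-\beta t}\le k\gamma/n .
\end{equation}
The first claim is equivalent to $\ln(4/m_0)+m_0/4\le n+1$. The left side is below $3.9$ at $n=3$, and grows by less than $1$ when $n$ grows by $1$. By the definition of $\gamma$, the second claim is equivalent to $\ln(n/k)+(n+\frac12)\gamma\le\frac12$. Here the left side is at most $\ln\frac32+\frac1{12}<0.49$.

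\xhdr{Step 3: unequal prices.}
Let $a(x)$ be the probability that, at prices $(1,m,\dots,m)$, a given firm $j\ge2$ offers the highest net value by a margin of more than $x$. Then $a(0)=g'(m)/k\le1/k$. Since $m\le1$, we also have $a(t)\ge S(t)/n=\gamma/n$. Log-concavity (Lemma~\ref{lem:lc}) and~\eqref{eq:const} give $a(x)\ge a(0)e^{-\beta x}$ on $[0,t]$.

Now raise each price $m$ to $p_j$. Whenever firm $j$ was the best, the highest net value falls by at least the smaller of $d_j$ and its margin. Since $d_j\le t$, these events contribute at least
\[
\int_0^{d_j}a(x)\,dx\ \ge\ a(0)\,\frac{1-e^{-\beta d_j}}{\beta}\ \ge\ a(0)\,\frac{d_j}{1+\beta d_j}
\]
to the fall in $\Uf$. The events are disjoint across $j$. Writing $G=g(m)>0$ and $G'=g'(m)$, we obtain
\begin{equation}\label{eq:off}
\Gamma\ \ge\ G+\frac1k\sum_{j=2}^n\frac{G'd_j}{1+\beta d_j}.
\end{equation}

\xhdr{Step 4: the case $m\le m_0$.}
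The tangent to $g$ at $\gamma$ gives $G\le m+\gamma/n$. Concavity and~\eqref{eq:chord} give $G'\ge g'(m_0)\ge1-m_0$. Since $k\beta=n(n+1)-(n+3)/2$,
\[
k\beta G\ \le\ 1-\frac{n+3}2m_0+(n+1)\gamma\ \le\ 1-\frac{n+5}4m_0\ \le\ G'.
\]
Put $u_j=G'd_j/(G+G'd_j)\in[0,1)$. Let $\bar u$ be the average of the $u_j$, and let $\theta=1-1/k$. Then
\[
\frac{G'd_j}{1+\beta d_j}=\frac{Gu_j}{1-u_j+(\beta G/G')u_j}\ \ge\ \frac{Gu_j}{1-\theta u_j}.
\]
One $u_j$ is zero, and the other $k-1$ have average $\bar u/\theta$. The function $u/(1-\theta u)$ is convex, so Jensen's inequality applied to those $k-1$ terms in~\eqref{eq:off} gives
\[
\Gamma\ \ge\ G+\theta\,\frac{G\bar u/\theta}{1-\bar u}=\frac{G}{1-\bar u}=\frac{k}{\sum_j1/(G+G'd_j)}.
\]
By concavity and~\eqref{eq:diag}, $G+G'd_j\ge g(p_j)\ge y(p_j)$. This proves the lemma in this case.

\xhdr{Step 5: the case $m>m_0$.}
Fix $j$ with $d_j>0$ and let $I=n(y(p_j)-y(m))$. Concavity of $y$ gives $I\le d_j(\ln(1/m)-1)$. The bound $ny\le1/e$ gives $I\le1/e-m\ln(1/m)$. Therefore
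\[
I\Big(\frac1{d_j}+\beta\Big)+m\ \le\ \ln\frac1m-1+m+\beta\Big(\frac1e-m\ln\frac1m\Big).
\]
The right side decreases on $(0,1/e]$, so it is at most its value at $m_0$. Using $m_0\le1/n\le\beta m_0$ and $\ln(1/m_0)\ge2$, that value is at most
\[
\ln(n(n+1))-1-\frac1n+\frac{n+3/2}{e}\ \le\ n .
\]
For the last inequality, the left side is below $2.81$ at $n=3$ and below $3.77$ at $n=4$, and its derivative in $n$ is below $0.89$ for $n\ge4$.

By~\eqref{eq:chord}, $n-m\le nG'$. Hence $y(p_j)-y(m)\le G'd_j/(1+\beta d_j)$, which also holds when $d_j=0$. Now~\eqref{eq:off} and~\eqref{eq:diag} show that $\Gamma$ is at least the arithmetic mean of the $y(p_j)$. So it is at least their harmonic mean. \qed

\subsection{Proof of Theorem~\ref{thm:main}: the Upper Bound}

Fix a technology and an equilibrium. By Lemma~\ref{lem:eq}(a), for each firm $i$,
\[
U(P)\le\Uf(T,P_{-i})+\int_{\min(P_i,T)}^Tq_i(x,P_{-i})\,dx,
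\]
where $T$ is placed in coordinate $i$. Since $P_i$ is independent of $P_{-i}$,
\begin{equation}\label{eq:dev}
\CS\le\E[\Uf(T,P_{-i})]+\E\int_{\min(P_i,T)}^TD_i(x)\,dx .
\end{equation}
If some $\Pi_i=0$, its integral vanishes and Lemma~\ref{lem:key} gives $\CS\le C^*$.

Otherwise all prices are bounded away from zero. So $z_i:=\E[1/y(P_i)]$ is positive and finite. Let $Z=\sum_iz_i$. Lemma~\ref{lem:key} and Jensen's inequality give
\[
\E[\Uf(T,P_{-i})]\le C^*-\frac{n-1}{Z-z_i}.
\]
The last term of~\eqref{eq:dev} is at most $\Pi_i\,\E[\ln^+(T/P_i)]\le n\Pi_i\,\E[y(P_i)/P_i]$. Both $y(x)/x$ and $1/y(x)$ are nonincreasing, so they are nonnegatively correlated under the law of $P_i$. With Lemma~\ref{lem:eq}(b), this gives
\[
z_i\,\Pi_i\,\E[y(P_i)/P_i]\le\Pi_i\,\E[1/P_i]=s_i .
\]
Multiply~\eqref{eq:dev} by $z_i$ and sum over $i$:
\[
Z\,(\CS-C^*)\ \le\ n\sum_is_i-(n-1)\sum_i\frac{z_i}{Z-z_i}.
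\]
We have $\sum_is_i\le1$. Convexity of $z/(Z-z)$ gives $\sum_iz_i/(Z-z_i)\ge n/(n-1)$. So $\CS\le C^*$. \qed

\subsection{Proof of Theorem~\ref{thm:main}: Attainment}

Lemma~\ref{lem:gap} shows that $c(\alpha)\ge0$. For each map from named products to purchases, utility is continuous in $\alpha$, and $c(\alpha)\to\infty$ as $\alpha\to0$. So optimal plans exist. It suffices to consider deterministic purchase maps. Call a plan \emph{obedient} if it submits a query and always buys the named product. Write $\mu=\E[v_1]$, and note that $\mu\le W-\E[\Delta]/n<C^*$.

\xhdr{Obedient plans.}
Query $(i,\alpha)$ names firm $i$ with probability $\alpha/n$, and each other firm with probability $\frac1n(1+\frac{1-\alpha}{n-1})$. The named product has expected value $W-\frac1n\int_\alpha^1S^{-1}$. Since $C^*=W-\frac1n\int_\gamma^1S^{-1}$, the obedient plan's utility when all prices equal $r$ is
\begin{equation}\label{eq:obedient}
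C^*+\frac1n\int_\gamma^\alpha R(u)\,du-r\ =\ C^*+\frac rn(\ln\alpha+1-\alpha).
\end{equation}

\xhdr{Posterior means.}
Suppose query $(i,\alpha)$ names $j$, and let $\tau=S^{-1}(\alpha)$. We claim:
\begin{itemize}
\item[(i)] the posterior mean of $v_j-v_\ell$ exceeds $r$ for every $\ell\notin\{i,j\}$;
\item[(ii)] if $j\ne i$, the posterior mean of $v_j-v_i$ is positive, and is the same for all such $j$.
\end{itemize}
For (i), first note that $\E[\Delta]\ge\int_0^t\frac r{r+x}dx=r\ln(1/\gamma)>2r$. If $j=i$, the posterior mean is at least $\E[\Delta\mid\Delta>\tau]\ge\E[\Delta]$. If $j\ne i$, then $v_j\ge v_\ell$ whenever $j$ is named. Moreover, $j$ is named whenever it is best, and it is named with probability at most $1/(n-1)$. So the posterior mean is at least $\frac{n-1}n\E[\Delta]>r$. For (ii), symmetry shows that the posterior mean equals $-\E[w_i\mid w_i\le\tau]>-\E[w_i]\ge0$.

When all prices equal $r$, obedience is thus strictly optimal after any query. By~\eqref{eq:obedient} the consumer chooses $\alpha=1$ and obtains $C^*$. Each firm earns $r/n$. Now let firm 1 deviate to $x$.

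\xhdr{Deviations to $x>r$.}
After a name $j\ne1$ the consumer buys from $j$. Without a query she avoids firm 1. So an optimal plan that ever buys from firm 1 is obedient. An obedient plan with $i\ne1$ and $\alpha<1$ is strictly worse than one with $\alpha=1$. For $i=1$, utility is $C^*+\frac1n(r\ln\alpha+r-x\alpha)$, which is maximized only at $\alpha=r/x$. Firm 1 earns at most $x\alpha/n=r/n$.

\xhdr{Deviations to $x<r$.}
The consumer can secure $C^*$, so she submits a query. By (i) and (ii), she might disobey only in favor of firm 1, and only if $i=1$. By (ii), it would then be optimal to buy from firm 1 after every name. That yields at most $\mu<C^*$. So optimal plans are obedient.

A query with $i=1$ and $\alpha<1$ is strictly worse than one with $\alpha=1$. For $i\ne1$, she maximizes $r(\ln\alpha+1-\alpha)+(r-x)\frac{1-\alpha}{n-1}$. This gives $r(1/\alpha-1)=\frac{r-x}{n-1}$, so $1-\alpha\le(r-x)/r$. Firm 1 earns at most $x(2r-x)/(nr)\le r/n$. \qed

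\subsection{Proof of Corollary~\ref{cor:short}}

The lower bound on the loss follows from Theorem~\ref{thm:main} and~\eqref{eq:tail}.

Under the shortlist, an optimal plan never buys from $j$ while skipping a strictly cheaper firm: exchanging the two would raise utility, by symmetry. So a firm with the strictly highest price sells nothing. Zero prices are therefore an equilibrium, with loss $M_1=\E[\Delta]/n$.

Suppose that an equilibrium with bounded prices has $\Pr[P_\ell>0]>0$ for some $\ell$. Choose $x>0$ with $S(x)>0$ and $\Pr[P_\ell>x]>0$. A firm $i\ne\ell$ that charges $x$ is shortlisted whenever $P_\ell>x$. Otherwise $\ell$ would be listed and sell nothing, and replacing it with $i$ would strictly raise utility. Once listed, $i$ sells with probability at least $S(x)/n$. So $\Pi_i>0$ for all $i\ne\ell$. These firms then charge positive prices, and the same argument gives $\Pi_\ell>0$.

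Let $\bar p$ be the largest point in any firm's support. That firm has best replies at or arbitrarily near $\bar p$, with demand bounded away from zero. It sells only if a rival charges at least as much, so some firm $j$ has an atom at $\bar p$. Since $\Pi_j>0$, with positive probability the consumer uses a plan that buys from $j$ at $\bar p$. The skipped firm must then also charge $\bar p$. Fix a firm $i$ that is skipped in this way with positive probability.

On this event, exchanging $i$ and $j$ gives another optimal plan, under which $i$ has positive demand. After any price cut, a firm's demand is at least its demand under every previously optimal plan. So $\lim_{x\uparrow\bar p}D_i(x)>D_i(\bar p)$. Thus $\bar p$ is not a best reply for $i$, although $i$ has an atom there. This is a contradiction. \qed

\section{Proof of Theorem~\ref{thm:signal}: Optimal Signals}

We start with a bound that holds in any market.

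\begin{lemma}\label{lem:ev}
Fix $\tau_1,\dots,\tau_n\ge0$ and put $\tau_0=0$. For $u=(u_0,\dots,u_n)$ with two largest entries $u_{(1)}\ge u_{(2)}$, let
\[
\Phi(u)=\max\Big\{\tfrac12(u_{(1)}+u_{(2)}),\ \max_j\big(u_j-\tfrac12\tau_j\big)\Big\}.
\]
Then $\E[\Phi(v)]=W-\frac12\sum_i\E[\min(w_i^+,\tau_i)]$. If the technology has effective values, then
\[
U(p)\le\E[\Phi(v-p)]+\frac12\sum_{i=1}^n\int_0^{\tau_i}q_i(p+xe_i)\,dx .
\]
\end{lemma}

\begin{proof}
If $u_i$ is largest, then $\Phi(u)=u_i-\frac12\min(u_{(1)}-u_{(2)},\tau_i)$. This gives the first claim, and also the identity
\[
\max u=\Phi(u)+\frac12\sum_{i=1}^n\big(\max u-\max(u-\tau_ie_i)\big).
\]
Take expectations at $u=\hat v-p$, with $\hat v_0=v_0$, and apply Lemma~\ref{lem:eq}(a) to the sum. The function $\Phi$ is convex and nondecreasing, so conditional Jensen gives $\E[\Phi(\hat v-p)]\le\E[\Phi(v-p)]$.
\end{proof}

For the rest of this appendix, define $\gamma,t,r,R$ as in~\eqref{eq:params}, but from $\gamma_2$ and $t_2$.

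\xhdr{Lower bound on the loss.}
Let all firms charge $p$, and take every $\tau_i=t$. Lemmas~\ref{lem:ev} and~\ref{lem:eq}(b), with $\sum_i\Pi_i=p$, give
\[
2L\ge\E[\min(\Delta,t)]-\big(p\ln(1+t/p)-2p\big).
\]
The bracket, read as zero at $p=0$, is concave in $p$. Its derivative at $r$ is $\ln(1/\gamma)-(1-\gamma)-2=0$, and its value there is $r(1-\gamma)=\gamma t$. So $2L\ge\E[\min(\Delta,t)]-\gamma t=\E[\Delta;\ \Delta\le t]$.

\xhdr{The signal.}
The variable $Y=S(\Delta)$ is uniform on $(0,1)$. Define $\xi$ and $\delta$ as follows.
\begin{itemize}
\item If $Y\le1/3$, let $\xi=\min(\Delta,R(Y))$ and $\delta=\Delta$.
\item If $Y>1/3$, draw $Y'$ uniformly from $(1/3,1)$, independently of $v$. Let $\xi=R(Y')$ and $\delta=\delta_0:=\E[\Delta\mid Y>1/3]$.
\end{itemize}
In the first case $\xi\ge2r$, and $\xi$ is strictly decreasing in $Y$. In the second case $\xi<2r$. So $\delta=\E[\Delta\mid\xi]$. By Lemma~\ref{lem:gap}, $\Pr[\xi>x]=\min\{S(x),r/(r+x)\}$.

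We check that $\delta_0>2r$. Log-concavity gives $S^{-1}(u)\ge t\ln(1/u)/\ln(1/\gamma)$ for $u\ge\gamma$, and $\ln(1/\gamma)<3$. The mean of $\ln(1/u)$ on $(1/3,1)$ is $1-\frac12\ln3>0.45$, so $\delta_0>0.15\,t$. On the other hand, $\gamma<1/16$ gives $2r<2t/15$. Thus $\delta\ge\max(\xi,2r)$ always.

The signal reports $\xi$ and names the two best products. It names them in the true order with probability $\frac12(1+\xi/\delta)$, and in the reverse order otherwise. By symmetry, the ranking of the products is uniform and independent of the order statistics. So the first-named product's posterior mean exceeds the second's by $(\xi/\delta)\,\E[\Delta\mid\xi]=\xi$. It exceeds that of any unnamed product by at least $\delta/2\ge r$.

\xhdr{Equilibrium.}
Let all firms charge $r$, so that each earns $r/n$. A firm that charges $r+x$ has demand at most $\Pr[\xi>x]/n$, and so earns at most $r/n$. A firm that charges $r-x$, with $0<x<r$, sells only if it is named first, or named second with $\xi\le x$. It earns $\frac{r-x}n(1+\frac x{r+x})\le r/n$.

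Finally, $\E[\xi]=r\ln(1/\gamma)+\E[(\Delta-t)^+]=2r+\E[\Delta;\ \Delta>t]$. Hence
\[
L=\tfrac12\E[\Delta]-\tfrac12\E[\xi]+r=\tfrac12\E[\Delta;\ \Delta\le t].\qquad\qed
\]

\section{Proofs from Section~\ref{sec:ext}: Extensions}

\subsection{Proof of Theorem~\ref{thm:hetero}}

\xhdr{Part (a).}
Fix $i$ with $M_i>0$ and a best reply $p$ of firm $i$. Put
\[
u=\frac{\E[U(p,P_{-i})]-(W-M_i)}{M_i},\qquad K=\frac{D_i(p)}{\lambda_iM_i},\qquad\rho=\frac{\Pi_i}{M_i}.
\]
It suffices to show that $u\le3/4$. Rivals' prices are nonnegative, so Lemma~\ref{lem:lc} gives, for all real $x$,
\begin{equation}\label{eq:res}
\Uf(x,P_{-i})\le W-M_i+M_ie^{-\lambda_ix}.
\end{equation}
Compare $p$ with the price $2/\lambda_i$, as in~\eqref{eq:dev}. If $\rho=0$, this gives $u\le e^{-2}$. Otherwise $K>0$ and
\begin{equation}\label{eq:a1}
u\le e^{-2}+\rho\ln^+(2K/\rho).
\end{equation}
Next, evaluate the plan chosen at $(p,P_{-i})$ at the prices $(x,P_{-i})$. Its expected utility is $\E[U(p,P_{-i})]+(p-x)D_i(p)$, and it is bounded by~\eqref{eq:res}. Taking $\lambda_ix=-\ln K$ gives
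\[
u\le K(1-\ln K)-\rho .
\]
Suppose $u>3/4$. Then $\rho<1/4$ and $K<2$. Recall that $\rho\ln(b/\rho)$ increases for $\rho\le b/e$. If $K\le1.4$, then~\eqref{eq:a1} gives $u\le e^{-2}+\frac14\ln11.2<0.74$. If $K>1.4$, then $\rho<0.18$, and~\eqref{eq:a1} gives $u\le e^{-2}+0.18\ln(4/0.18)<0.70$. Both are contradictions.

\xhdr{Part (b).}
Let $M=\max_jM_j$. The consumer chooses a firm $i$ to skip and pays $M-M_i$. She learns the other values, and takes one of those products or the outside option. At zero prices every choice of $i$ yields $W-M$. If one firm raises its price, skipping it still yields $W-M$, while every plan that buys from it yields less. So zero prices form an equilibrium.

\xhdr{Part (c).}
Let $\Sigma=\sum_iM_i$ and $\Pi=\sum_i\Pi_i$. By part (a) we have $L>0$, and we may assume $L<\infty$. Put $\tau_i=2/\lambda_i$ if $M_i>0$, and $\tau_i=0$ otherwise. By Lemma~\ref{lem:lc}, $\E[\min(w_i^+,\tau_i)]\ge(1-e^{-2})M_i$.

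Take expectations in Lemma~\ref{lem:ev}, using $\Phi(v-P)\le\Phi(v)$ and Lemma~\ref{lem:eq}(b). Applying Jensen's inequality twice gives
\[
(1-e^{-2})\Sigma-2L\ \le\sum_{i:\Pi_i>0}\Pi_i\,\E\ln\Big(1+\frac{\tau_i}{P_i}\Big)
\ \le\ \Pi\ln\Big(1+\frac{\sum_i\tau_is_i}{\Pi}\Big),
\]
where the right side is zero if $\Pi=0$.

To bound the market shares, note that for $M_i>0$,
\[
\E[\bar x_i(v)\,w_i^-]\ \ge\int_0^{1/\lambda_i}\big(s_i-\Pr[w_i\ge-z]\big)\,dz
=\frac{s_i}{\lambda_i}-H_i(-1/\lambda_i)+M_i\ \ge\ \frac{s_i}{\lambda_i}-(e-1)M_i .
\]
Lemma~\ref{lem:eq}(c) now gives $\sum_i\tau_is_i\le2L+2(e-1)\Sigma$ and $\Pi\le L$. Since $x\ln(1+b/x)$ increases in $x$,
\[
(1-e^{-2})\Sigma\ \le\ 2L+L\ln\big(3+2(e-1)\Sigma/L\big).
\]
The right side increases in $L$ and is below $0.861\,\Sigma$ at $L=\Sigma/6$. The left side exceeds $0.864\,\Sigma$. So $L>\Sigma/6$. \qed

\subsection{Proof of Proposition~\ref{prop:bad}}

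Let $\pi_1=\varepsilon$, $\pi_2=1/2$ and $Q_1=Q_2=1/2$. Let $V=2(1+\xi)$, with $\xi$ uniform on $[0,\varepsilon^2]$. Put $a_j=1-c/\pi_j$, and call $b_j=a_j-P_j$ the \emph{offer} of firm $j$. Its search index is $\xi+b_j$. The consumer buys from the fitting firm with the highest positive index. Her expected surplus is the expectation of that index, counted as zero if there is no such firm \citep{choi2018,lucier2026}. Below, a firm's earnings are conditional on its own fit.

At both search costs, $a_j>\varepsilon^2$. An offer $b<0$ keeps at most a fraction $(1+b/\varepsilon^2)^+$ of the demand at offer zero, and $(a_j-b)(1+b/\varepsilon^2)^+<a_j$. So negative offers are never best replies.

\xhdr{Existence.}
We use the standard construction of \citet{narasimhan1988}. Let $\bar b=\min(a_1\pi_2,a_2\pi_1)$. For $\{j,\ell\}=\{1,2\}$, firm $j$ draws its offer from the distribution $G_j$ on $[0,\bar b]$ given by
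\[
1-\pi_j+\pi_jG_j(b)=\frac{a_\ell-\bar b}{a_\ell-b}.
\]
At most one firm has an atom, located at zero. Firm $\ell$ earns $a_\ell-\bar b$ on $(0,\bar b]$ and at its own atom, if any. It earns no more elsewhere.

\xhdr{Cost zero.}
Here $a_1=a_2=1$. Firm 2 secures $1-\varepsilon$ by offering zero, so its offers are at most $\varepsilon$. By offering slightly more than $\varepsilon$, firm 1 can earn arbitrarily close to $1-\varepsilon$. Total profit is therefore at least $(1-\varepsilon)(\frac12+\varepsilon)=\frac{1+\varepsilon}2-\varepsilon^2$. Total welfare is at most $\frac{1+\varepsilon}2+\varepsilon^2$. So $\CS\le2\varepsilon^2$.

\xhdr{Cost $\varepsilon(1-\varepsilon)$.}
Here $a_1=\varepsilon$ and $a_2\ge5/6$. Firm 1 secures $\varepsilon/2$ by offering zero, so its offers are at most $\varepsilon/2$. Hence firm 2 earns at least $a_2-\varepsilon/2$. Let $\theta$ be the probability that firm 1 sells when both firms fit. Firm 2 earns at most $a_2(1-\varepsilon\theta)$, so $\theta\le3/5$. Thus firm 1 earns at most $\varepsilon(1+\theta)/2\le4\varepsilon/5$.

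Let $\chi=\Pr[b_2\ge\varepsilon/8]$. By offering $\varepsilon/8$, firm 1 would earn at least $\frac78\varepsilon(1-\chi/2)$. So $\chi\ge6/35$, and $\CS\ge\frac12\cdot\frac6{35}\cdot\frac\varepsilon8>\varepsilon/100$. \qed

\subsection{Proof of Proposition~\ref{prop:learning}}

We use three results of \citet{lucier2026} for fixed prices.
\begin{itemize}
\item Almost surely, each firm is either learned, or eventually has frozen beliefs and a nonpositive index for every consumer (their Proposition~4.1).
\item Expected utility given the history converges almost surely to $\E_V[U^\Lambda(V)]$ (their Lemma~4.3).
\item Under a coupling, $\Lambda$ weakly expands after either improvement in the statement (their Theorems~5.1 and~5.4).
\end{itemize}

At zero prices, every choice of $A$ yields $\min_jU^{N\setminus\{j\}}(V,\mathcal H)$. If firm $i$ alone charges a positive price, skipping it still yields this amount, and any plan that buys from it yields less. So no unilateral deviation earns revenue in any round, after any history. The stated strategies are therefore an equilibrium. They generate the same histories as the market with all prices fixed at zero.

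Each $U^A(V,\mathcal H)$ is a maximum, over finitely many search orders, of polynomials in $V$ and the posterior means. Firms with a nonpositive index do not affect it. By the first result, $U^A(V,\mathcal H)\to U^{A\cap\Lambda}(V)$ uniformly over the bounded range of $V$. The expected fee thus converges to $\E_V[U^\Lambda(V)-\min_iU^{\Lambda\setminus\{i\}}(V)]$. Subtracting this from the limit in the second result gives the formula.

Finally, $U^A(V)$ weakly increases with $A$. It also weakly increases under either improvement, because the consumer can imitate her old policy and leave if a newly revealed screen fails. Together with the third result, this shows that every term $U^{\Lambda\setminus\{i\}}(V)$ weakly increases, and hence so does their minimum. \qed

\end{document}
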